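\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mba}{\overline{M}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of $L^p$ Lefschetz duality]{A short proof of Lefschetz duality for $L^p$ forms on bounded subanalytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
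\keywords{$L^p$ cohomology, Lefschetz duality, integration by parts, Hodge decomposition, subanalytic sets, Baire category.}
\subjclass[2020]{58A14, 32B20, 58A12}

\begin{document}

\begin{abstract}
Let $M$ be a bounded oriented subanalytic submanifold of $\R^n$. G.~Valette proved that, for $p$ large or close to $1$, the $L^p$ cohomology of $M$ with Dirichlet condition on a subanalytic part of the frontier is dual to the $L^{p'}$ cohomology with Dirichlet condition on the remaining part. We give a short proof of this theorem in full generality, including the exponents $1$ and $\infty$. The original proof rests on a density theorem, obtained by smoothing forms stratum by stratum. We show instead that the boundary term in the integration by parts formula vanishes, using only a Poincar\'e lemma at each point and Baire's theorem. The $L^p$ Hodge decomposition and the density theorem itself follow.
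\end{abstract}
\maketitle

\section{Introduction}
On a compact oriented manifold with boundary, integration of wedge products puts absolute and relative de Rham cohomology in duality. One may also split the boundary into two reasonable pieces and impose the Dirichlet condition on one piece for each factor, even in the Lipschitz category \cite{gmm,licht}. On a singular space, integration by parts may produce terms carried by the singularities. J.~Cheeger analyzed this for $L^2$ forms near conical singularities \cite{cheeger}. Subanalytic singularities need not be metrically conical, but they can be contracted in a Lipschitz way, and this gives access to $L^p$ cohomology for extreme values of $p$ \cite{linfty,shartser,poincare}.

In \cite{hodge}, G.~Valette established Lefschetz duality for such $p$ on every bounded oriented subanalytic manifold $M$, with Dirichlet condition on an arbitrary subanalytic subset $A$ of the frontier (Theorem \ref{thm_duality} below). The hard point is to show that $\int_M d(\alpha\wedge\beta)=0$ when $\alpha$ and $\beta$ satisfy complementary Dirichlet conditions. He deduces this from a density theorem \cite[Theorem 5.1]{hodge}. Its seven-step proof trivializes $M$ along the strata of a stratification, mollifies along them, and runs three inductions: on the degree of a form, on its type, and on the strata met by its support.

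We prove the integration by parts formula directly. Consider the distribution $T(\phi)=\int_M d(\phi\,\alpha\wedge\beta)$ on $\R^n$, which is supported in the frontier. Near a frontier point $x$, the Poincar\'e lemma gives $\alpha=dK\alpha+Kd\alpha$. By induction on the degree, the exact term does not contribute to $T$. The other term gains a factor $\eta$ on the ball of radius $\eta$ about $x$, which pays for the derivative of a bump function on this ball. On such bump functions, $T$ is therefore dominated by a finite measure that gives no mass to the frontier. If the constants were independent of $x$, a partition of unity would give $T=0$. We have no control on them, but Baire's theorem makes them uniform on a portion of the support of $T$, and this is enough. Duality then comes from the closed range theorem.

Apart from elementary properties of subanalytic sets and textbook analysis, we use one result, the Lipschitz conic structure theorem of \cite{poincare,notes}. It is a purely geometric statement, which \cite{hodge} also takes as given. No statement of \cite{hodge} is used. We need no stratification, normalization, trace theorem, \L ojasiewicz inequality, or sheaf cohomology, and no separate estimate for $p$ close to $1$.

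Several ingredients are borrowed. The operator $K$ and its bound come from \cite{poincare,trace,hodge}, and the idea of checking the Dirichlet condition on the transposed operator comes from \cite[Section 4]{hodge}. Playing the factor $\eta$ against a cutoff function already occurs in \cite{trace} and, with an induction on the degree, on the normal slices of the strata in \cite[Section 5]{hodge}. What is new is to do this at all points and to assemble the results by a category argument, modeled on the proof of the Looman--Menchoff theorem \cite{saks}. The proof of finiteness in section \ref{sect_finite} is Wilder's classical argument (see \cite[II.17]{bredon}), and deriving duality from closed range is standard \cite{bl,gt}.

The duality theorem is proved in sections \ref{sect_geom}--\ref{sect_proofs}, and the Hodge decomposition at the end of section \ref{sect_proofs}. Section \ref{sect_density} recovers the density theorem. We do not revisit the comparison with collapsing cohomology or the theory of residues developed in \cite{hodge}.

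\subsection{Notations and conventions}
We fix a bounded oriented subanalytic $\cc^\infty$ submanifold $M$ of $\R^n$, of dimension $m\ge1$ (the case $m=0$ is trivial). Its frontier $\delta M:=\mba\setminus M$ is compact. We also fix a subanalytic set $A\subset\delta M$ and put
$$A':=\delta M\setminus A.$$

$p'$: the conjugate exponent of $p\in[1,\infty]$.

$\bou(x,\eta)$: the open ball of $\R^n$ with center $x$ and radius $\eta$.

$L^j_p(U)$: the $L^p$ forms of degree $j$ on an open subset $U$ of $M$. This space is zero unless $0\le j\le m$.

$\W^j_p(U)$: the Banach space of the $\omega\in L^j_p(U)$ whose differential in the sense of currents is $L^p$, with the graph norm.

$\pr{\alpha}{\beta}$: the integral of $\alpha\wedge\beta$. For $p<\infty$, it identifies the dual of $L^j_p(U)$ with $L^{m-j}_{p'}(U)$.

$\supp\omega$: for a form $\omega$ on $U$, the closure {\it in $\mba$} of its support. This set is always compact. If $V$ is open in $\mba$, a form on $M\cap V$ with $\supp\omega\subset V$ is extended by zero to $M$.

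A {\bf test form} on $U$ is a smooth form with $\supp\omega\subset U$. A {\bf cutoff in $V$} is a function $\chi\in\cc^\infty(\R^n)$ that vanishes near $\mba\setminus V$. The letter $C$ denotes constants $\ge1$ that may change from line to line.

\section{Definitions and statement of the results}

\subsection{The boundary term}
Let $V$ be open in $\mba$. For $\alpha\in\W^j_p(M\cap V)$ and $\beta\in\W^{m-j-1}_{p'}(M)$ with $\supp\beta\subset V$, set
$$b(\alpha,\beta):=\pr{d\alpha}{\beta}+(-1)^j\pr{\alpha}{d\beta}.$$
For $V=\mba$, this is symmetric up to sign. Comparing integrands, we get for $\phi\in\cc^\infty(\R^n)$ and forms of suitable degrees
\begin{equation}\label{eq_rules}
b(\phi\alpha,\beta)=b(\alpha,\phi\beta),\qquad b(d\gamma,\beta)=\pm b(\gamma,d\beta).
\end{equation}
Moreover,
\begin{equation}\label{eq_interior}
b(\alpha,\beta)=0\quad\text{if}\quad\supp\alpha\cap\supp\beta\subset M.
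\end{equation}
To see this, take finitely many test functions $\phi_i$ on $M\cap V$, each supported in a chart, whose sum is $1$ near $\supp\alpha\cap\supp\beta$. Then $b(\alpha,\beta)$ is the sum of the numbers $b(\phi_i\alpha,\beta)=b(\alpha,\phi_i\beta)$. One of $p,p'$ is finite, so, by mollification, one of $\phi_i\alpha,\phi_i\beta$ is a limit of test forms in the graph norm. For a test form, $b$ vanishes by definition of $d$.

\subsection{The Dirichlet condition}\label{sect_dirichlet}
Let $\F^j_p(V)$ be the space of the $\alpha\in\W^j_p(M\cap V)$ such that
$$b(\alpha,\beta)=0\quad\text{for all }\beta\in\W^{m-j-1}_{p'}(M)\text{ with }\supp\beta\subset V\cap(M\cup A).$$
Taking $V=\mba$, we obtain the space of \cite{hodge},
$$\W^j_p(M,A):=\F^j_p(\mba),$$
which is closed in $\W^j_p(M)$. We define $\W^j_p(M,A')$ in the same way.

By (\ref{eq_rules}), $\F^\bullet_p(V)$ is stable under $d$ and under multiplication by $\cc^\infty(\R^n)$, and $\chi\F^j_p(V)\subset\W^j_p(M,A)$ for every cutoff $\chi$ in $V$. A form belongs to $\F^j_p(V_1\cup V_2)$ if and only if its restrictions belong to $\F^j_p(V_1)$ and $\F^j_p(V_2)$ (split $\beta$ with a partition of unity).

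We write $Z^j_p(M,A)$ for the closed forms in $\W^j_p(M,A)$, and we set
$$E^j_p(M,A):=d\W^{j-1}_p(M,A),\qquad H^j_p(M,A):=Z^j_p(M,A)/E^j_p(M,A).$$

\subsection{The theorems}
The number $p_0\in[1,\infty)$ below is defined in (\ref{eq_p0}). It depends only on $M$ and $A$, and is the same for $A$ and $A'$. The main theorem is the following \cite[Theorem 2.2]{hodge}.

\begin{thm}[Lefschetz duality]\label{thm_duality}
Let $p\in[1,\infty]$ satisfy $p>p_0$ or $p'>p_0$. For every $j$, the pairing $\pr{\cdot}{\cdot}$ induces an isomorphism of finite dimensional spaces
$$H^j_p(M,A)\longrightarrow\mathbf{Hom}\big(H^{m-j}_{p'}(M,A'),\R\big).$$
Moreover, $E^j_p(M,A)$ is closed in $L^j_p(M)$.
\end{thm}

By the open mapping theorem, the last assertion is equivalent to the Poincar\'e inequality of \cite[Corollary 2.3]{hodge}.

For $1<p<\infty$, the formula $*_p\omega:=\|\omega\|_{L^p}^{2-p}\,|\omega|^{p-2}*\omega$ (with value $0$ where $\omega=0$) defines a bijection from $L^j_p(M)$ onto $L^{m-j}_{p'}(M)$. Let $\mathscr{W}^p_j(M,A'):=*_p^{-1}\W^{m-j}_{p'}(M,A')$ be the set of forms with {\bf Neumann condition on $A'$}, and put $\delta_p:=(-1)^j*_p^{-1}d\,*_p$ on this set. The $p$-coexact and the $p$-harmonic forms are the elements of
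\begin{align*}
cE^j_p(M,A')&:=\W^j_p(M)\cap\delta_p\mathscr{W}^p_{j+1}(M,A'),\\
\mathscr{H}^j_p(M,A)&:=\{\omega\in Z^j_p(M,A)\cap\mathscr{W}^p_j(M,A'):\delta_p\omega=0\}.
\end{align*}
The next statement gathers \cite[Theorem 2.4 and Corollary 2.5]{hodge}.

\begin{thm}[Hodge decomposition]\label{thm_hodge}
Let $p\in(1,\infty)$ satisfy $p>p_0$ or $p'>p_0$. Every element of $\W^j_p(M)$ is, in a unique way, a sum $e+g+h$ with $e\in E^j_p(M,A)$, $g\in cE^j_p(M,A')$ and $h\in\mathscr{H}^j_p(M,A)$. The natural map $\mathscr{H}^j_p(M,A)\to H^j_p(M,A)$ is a homeomorphism, whose inverse assigns to each class its element of least $L^p$ norm.
\end{thm}

\begin{rem}
The definition of $cE^j_p$ printed in \cite{hodge} has $\W^j_p(M,A')$ in place of $\W^j_p(M)$. We take this to be a misprint: with it, the function $t\mapsto t$ on $M=(0,1)$ would have no decomposition for $A=\emptyset$.
\end{rem}

\section{Lipschitz contractions of subanalytic germs}\label{sect_geom}
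Our geometric input is the following theorem of Valette \cite[Theorem 3.5]{poincare}, \cite[Theorem 3.4.1]{notes}. Assertion (c) is \cite[Remark 3.4.2]{notes}, applied to $X$ and the sets $X_i\cup\{0\}$.

\begin{thm}[Lipschitz conic structure]\label{thm_conic}
Let $X\subset\R^n$ be a compact subanalytic set containing $0$, partitioned into subanalytic sets $X_1,\dots,X_k$. For $\ep>0$ small, let $L:=X\cap\{|y|=\ep\}$. There is a norm-preserving Lipschitz subanalytic homeomorphism $H$ from the cone over $L$ with vertex $0$ onto $X\cap\{|y|\le\ep\}$, equal to the identity on $L$, such that the maps $r_s(y):=H(sH^{-1}(y))$ satisfy, for $s\in(0,1]$:
\begin{enumerate}[(a)]
\item $r_s$ is $Cs$-Lipschitz, with $C$ independent of $s$;
\item $r_s$ is bi-Lipschitz onto its image, and $H^{-1}$ is Lipschitz outside every neighborhood of $0$;
\item $r_s$ sends points of $X_i$ to points of $X_i$, for each $i$.
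\end{enumerate}
\end{thm}

We retain only the following properties.

\begin{dfn}
A {\bf contraction of exponent $\nu$ at $x\in\mba$} consists of an open neighborhood $V$ of $x$ in $\mba$ and a map $r:[0,1]\times V\to V$, $(s,y)\mapsto r_s(y)$, with $r_0\equiv x$ and $r_1=\mathrm{id}$. We require that, for $s>0$, $r_s$ map each of $M\cap V$, $A\cap V$, $A'\cap V$ into itself, and that for some $C$ and all $s,t,y,z$
\begin{gather}
C^{-1}s^\nu|y-z|\le|r_s(y)-r_s(z)|\le Cs|y-z|,\label{eq_space}\\
|r_s(y)-r_t(y)|\le C|s-t|\,|y-x|.\label{eq_time}
\end{gather}
\end{dfn}

\begin{lem}\label{lem_contraction}
There is $\nu\ge1$ such that every $x\in\mba$ has contractions of exponent $\nu$ with $V$ arbitrarily small.
\end{lem}
\begin{proof}
We first let $\nu$ depend on $x$. Take $x$ as the origin, apply Theorem \ref{thm_conic} to the partition $\mba=M\cup A\cup A'$, and let $V:=\mba\cap\bou(x,\eta)$ with any $\eta\le\ep$. Inequality (\ref{eq_time}) holds because $H$ is Lipschitz and preserves the norm. Only the lower bound in (\ref{eq_space}) remains. Choose $\nu\ge1$ such that $r_{1/2}^{-1}$ is $2^\nu$-Lipschitz. Given $s>0$, let $l$ be the integer with $2^{-l}\le s<2^{1-l}$. The $l$-th iterate of $r_{1/2}$ is $r_{2^{-l}}=r_{2^{-l}/s}\circ r_s$, so
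$$(s/2)^\nu|y-z|\le2^{-l\nu}|y-z|\le|r_{2^{-l}}(y)-r_{2^{-l}}(z)|\le C|r_s(y)-r_s(z)|.$$

Conjugating by a bi-Lipschitz homeomorphism that respects the partition does not change the exponent. It thus suffices to show that the germs of a partitioned set $X$ as in Theorem \ref{thm_conic}, at its various points, fall into finitely many classes under such homeomorphisms. This fact is known \cite{parusinski}, and it also follows from Theorem \ref{thm_conic} by induction on $\dim X$, starting from $X=\emptyset$. Indeed, $(s,z)\mapsto H(sz)=r_s(z)$ is a locally bi-Lipschitz homeomorphism from $(0,1)\times L$ onto a punctured neighborhood of the given point, and it sends $(0,1)\times(L\cap X_i)$ into $X_i$. As $\dim L<\dim X$, only finitely many classes occur in this neighborhood. Finitely many such neighborhoods cover $X$.
\end{proof}

From now on, all contractions have this exponent $\nu$, and we set
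\begin{equation}\label{eq_p0}
p_0:=m\nu.
\end{equation}
The constant $C$ and the size of $V$ may depend on $x$ in an arbitrary way.

\section{A Poincar\'e lemma with Dirichlet condition}

\begin{pro}\label{pro_poincare}
Let $p\in(p_0,\infty]$ and let $(V,r)$ be a contraction at $x\in\mba$. Put $U:=M\cap V$ and $U^\eta:=U\cap\bou(x,\eta)$. There are bounded operators $K:L^j_p(U)\to L^{j-1}_p(U)$ and a constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item $\|K\omega\|_{L^p(U^\eta)}\le C\eta\,\|\omega\|_{L^p(U^{C\eta})}$ for all $\omega$ and all $\eta>0$.
\item If $\alpha\in\F^j_p(V)$ and $j\ge1$, then $K\alpha\in\F^{j-1}_p(V)$ and $\alpha=dK\alpha+Kd\alpha$.
\item If $x\in A$, then $0$ is the only closed element of $\F^0_p(V)$.
\end{enumerate}
\end{pro}
\begin{proof}
The map $r:(0,1]\times U\to U$ is Lipschitz, and by (\ref{eq_space}) preimages of null sets are null. For $t\in[0,1]$, set
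$$K_t\omega:=\int_t^1(\iota_{\partial_s}r^*\omega)(s,\cdot)\,ds,\qquad K:=K_0,$$
where $\iota$ is the interior product.

\smallskip
\noindent{\it Proof of (i).} By (\ref{eq_space}) and (\ref{eq_time}), the integrand has norm at most $C|y-x|\,|\omega(r_s(y))|$ at $y$, we have $r_s(U^\eta)\subset U^{C\eta}$, and the jacobian of the injective map $r_s$ is at least $s^{p_0}/C$. A change of variables gives
$$\big\|\,|\omega|\circ r_s\big\|_{L^p(U^\eta)}\le Cs^{-p_0/p}\,\|\omega\|_{L^p(U^{C\eta})}.$$
As $s^{-p_0/p}$ is integrable on $(0,1)$, Minkowski's inequality yields (i). It also shows that every $K_t$ is bounded on $L^p$ and that $K_t\to K$ in norm as $t\to0$. In degree $j\ge1$, we have $|r_t^*\omega|\le Ct\,|\omega|\circ r_t$, so that
\begin{equation}\label{eq_rt}
\|r_t^*\omega\|_{L^p(U)}\le Ct^{1-p_0/p}\,\|\omega\|_{L^p(U)}\longrightarrow0\quad\text{as }t\to0.
\end{equation}

\smallskip
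\noindent{\it Transposition.} Let $\beta$ be an $L^{p'}$ form with $\supp\beta\subset V$. Each of the functionals $\omega\mapsto\pr{K_t\omega}{\beta}$ ($t\ge0$) and $\omega\mapsto\pr{r_t^*\omega}{\beta}$ ($t>0$) on $L^p$ forms is the pairing with an $L^{p'}$ form. For $p<\infty$, this is because they are bounded. For $p=\infty$, they are continuous under bounded almost everywhere convergence, and the Radon--Nikodym theorem applies. We write $\pr{K_t\omega}{\beta}=\pr{\omega}{K_t^\dagger\beta}$. The left side is zero if $\omega$ vanishes on the compact set $r([t,1]\times\supp\beta)$, whence
\begin{equation}\label{eq_support}
\supp K_t^\dagger\beta\subset r([t,1]\times\supp\beta).
\end{equation}

\smallskip
\noindent{\it Proof of (ii).} Fix $t>0$ and $\beta\in\W^{m-j}_{p'}(M)$ with $\supp\beta\subset V\cap(M\cup A)$. Suppose first that $\alpha$ is a test $j$-form on $U$. The usual homotopy formula
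$$\alpha-r_t^*\alpha=dK_t\alpha+K_td\alpha$$
holds in the sense of currents on $U$, since $r$ is Lipschitz (extend $\alpha$ smoothly to $\R^n$ and mollify $r$ with respect to $y$ in a chart). For $y\in V\cap\delta M$, the compact set $r([t,1]\times\{y\})$ lies in $\delta M$ and thus misses $\supp\alpha$. Hence $K_t\alpha$ vanishes near $y$, and (\ref{eq_interior}) gives $b(K_t\alpha,\beta)=0$. This means that
\begin{equation}\label{eq_weak}
\pr{K_td\alpha}{\beta}=\pr{\alpha-r_t^*\alpha}{\beta}-(-1)^j\pr{K_t\alpha}{d\beta}.
\end{equation}

After transposition, (\ref{eq_weak}) reads $\pr{d\alpha}{\gamma}=\pr{\alpha}{\theta}$, where $\gamma:=K_t^\dagger\beta$ and $\theta$ are $L^{p'}$ forms independent of $\alpha$. Its validity for all test forms says that $d\gamma=(-1)^{j+1}\theta$. By (\ref{eq_support}), $\gamma$ is therefore an element of $\W^{m-j-1}_{p'}(M)$ with $\supp\gamma\subset V\cap(M\cup A)$, and (\ref{eq_weak}) is just the equation $b(\alpha,\gamma)=0$. By definition of $\F^j_p(V)$, it thus holds for {\it every} $\alpha\in\F^j_p(V)$.

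For such $\alpha$, let $t\to0$. By (\ref{eq_rt}), we get
$$\pr{\alpha-Kd\alpha}{\beta}+(-1)^{j-1}\pr{K\alpha}{d\beta}=0.$$
When $\beta$ runs over the test forms on $U$, this says that $dK\alpha=\alpha-Kd\alpha$. For general $\beta$, it then says that $b(K\alpha,\beta)=0$. Hence $K\alpha\in\F^{j-1}_p(V)$.

\smallskip
\noindent{\it Proof of (iii).} Let $\beta$ be a test $m$-form on $U$ and let $\gamma:=K^\dagger\beta$. A test function $u$ on $U$ vanishes near $x$, so $Kdu=u$ and $\pr{du}{\gamma}=\pr{u}{\beta}$. Thus $d\gamma=-\beta$. By (\ref{eq_support}), $\supp\gamma\subset U\cup\{x\}\subset V\cap(M\cup A)$. If $c\in\F^0_p(V)$ is closed, we get $\pr{c}{\beta}=-b(c,\gamma)=0$. As $\beta$ is arbitrary, $c=0$.
\end{proof}

Applying (iii) to small contractions, we see that for every open $V\subset\mba$:
\begin{equation}\label{eq_constants}
\text{a closed element of }\F^0_p(V)\text{ vanishes near each point of }A\cap V.
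\end{equation}

\section{Integration by parts for $p$ large}
This section contains the new argument. Its aim is the following formula \cite[Corollary 5.5]{hodge}.

\begin{thm}\label{thm_parts}
If $p\in(p_0,\infty]$, then $b(\alpha,\beta)=0$ for all $\alpha\in\W^j_p(M,A)$ and $\beta\in\W^{m-j-1}_{p'}(M,A')$.
\end{thm}

\subsection{A vanishing criterion for distributions}

\begin{lem}\label{lem_baire}
Let $T$ be a distribution on $\R^n$ with support $\Sigma$, and let $\mu$ be a finite positive Borel measure with $\mu(\Sigma)=0$. Assume that for each $x\in\Sigma$ there is an integer $N\ge1$ such that
\begin{equation}\label{eq_bump}
|T(\phi)|\le N\big(\sup|\phi|+\eta\sup|d\phi|\big)\,\mu\big(\bou(x,N\eta)\big)
\end{equation}
for all $\eta<1/N$ and $\phi\in\cc_0^\infty(\bou(x,\eta))$. Then $T=0$.
\end{lem}
\begin{proof}
Suppose that $\Sigma\ne\emptyset$, and let $\Sigma_N$ be the set of points of $\Sigma$ at which the assumption holds with a given $N$. By Baire's theorem, there are $N$ and an open set $O\subset\R^n$ meeting $\Sigma$ such that $\Sigma_N\cap O$ is dense in $\Sigma\cap O$. We show that $T(\phi)=0$ for every $\phi\in\cc_0^\infty(O)$, which contradicts $\Sigma\cap O\ne\emptyset$.

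Fix $\psi\in\cc_0^\infty((-1,1)^n)$ whose integer translates add up to $1$. For $h>0$ small, the functions $\psi_k(y):=\psi(y/h-k)$, $k\in\Z^n$, form a partition of unity subordinate to the cubes $Q_k:=hk+(-h,h)^n$, which have diameter $\eta:=2h\sqrt n$. If $T(\phi\psi_k)\ne0$, the open set $O\cap Q_k$ meets $\Sigma$, and so contains a point $x_k\in\Sigma_N$. As $Q_k\subset\bou(x_k,\eta)$, (\ref{eq_bump}) gives
$$|T(\phi\psi_k)|\le C\mu\big(\bou(x_k,N\eta)\big),$$
with $C$ independent of $h$ and $k$. Since $\bou(x_k,N\eta)\subset\bou(hk,(N+1)\eta)$, the number of these balls containing a given point is bounded in terms of $n$ and $N$. Summing over $k$, we obtain
$$|T(\phi)|\le C\mu\big(\{y:\operatorname{dist}(y,\Sigma)<N\eta\}\big).$$
As $h\to0$, the right side tends to $C\mu(\Sigma)=0$.
\end{proof}

\subsection{Reduction to locally constant functions}

\begin{pro}\label{pro_reduction}
Let $p\in(p_0,\infty]$, and let $\G^\bullet$ be a subcomplex of $\W^\bullet_{p'}(M)$ stable under multiplication by $\cc^\infty(\R^n)$. Assume that $b(c,\beta)=0$ whenever $V\subset\mba$ is open, $c\in\F^0_p(V)$ is closed, and $\beta\in\G^{m-1}$ has $\supp\beta\subset V$. Then $b(\alpha,\beta)=0$ for all $j$, all $\alpha\in\W^j_p(M,A)$ and all $\beta\in\G^{m-j-1}$.
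\end{pro}
\begin{proof}
We argue by induction on $j$. Given $\alpha$ and $\beta$, define a distribution on $\R^n$ by $T(\phi):=b(\alpha,\phi\beta)$. By (\ref{eq_interior}), it is supported in $\delta M$. This set is null for the finite measure
$$\mu(Y):=\int_{M\cap Y}\big(|d\alpha|^p+|\beta|^{p'}+|d\beta|^{p'}\big),$$
in which the term $|d\alpha|^p$ is omitted if $p=\infty$. It suffices to check (\ref{eq_bump}) at each $x\in\delta M$. Indeed, Lemma \ref{lem_baire} then gives $T=0$, and we conclude by taking $\phi=1$ near $\mba$.

Take a contraction $(V,r)$ at $x$, with $K$ and $U^\eta$ as in Proposition \ref{pro_poincare}. Let $\eta\le1$ be so small that $\mba\cap\bou(x,\eta)\subset V$, and let $\phi\in\cc_0^\infty(\bou(x,\eta))$. By Proposition \ref{pro_poincare} (ii), applied to $d\alpha$, the form $\alpha_0:=\alpha-Kd\alpha$ is a closed element of $\F^j_p(V)$. We claim that $b(\alpha_0,\phi\beta)=0$. For $j=0$, this is our assumption. For $j\ge1$, we have $\alpha_0=dK\alpha$. If $\chi$ is a cutoff in $V$ equal to $1$ near $\supp(\phi\beta)$, then
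$$b(\alpha_0,\phi\beta)=b\big(d(\chi K\alpha),\phi\beta\big)\overset{(\ref{eq_rules})}{=}\pm b\big(\chi K\alpha,d(\phi\beta)\big),$$
which is zero by induction, since $\chi K\alpha\in\W^{j-1}_p(M,A)$ and $d(\phi\beta)\in\G^{m-j}$.

Consequently, as $dKd\alpha=d\alpha$,
$$T(\phi)=b(Kd\alpha,\phi\beta)=\pr{d\alpha}{\phi\beta}+(-1)^j\pr{Kd\alpha}{d\phi\wedge\beta+\phi\,d\beta}.$$
H\"older's inequality and Proposition \ref{pro_poincare} (i) bound $|T(\phi)|$ by
$$C\big(\sup|\phi|+\eta\sup|d\phi|\big)\,\|d\alpha\|_{L^p(U^{C\eta})}\big(\|\beta\|_{L^{p'}(U^\eta)}+\|d\beta\|_{L^{p'}(U^\eta)}\big).$$
If $p<\infty$, the product of the norms is at most $2\mu(\bou(x,C\eta))$, by Young's inequality. If $p=\infty$, it is at most $\|d\alpha\|_{L^\infty(M)}\,\mu(\bou(x,\eta))$. In both cases (\ref{eq_bump}) holds at $x$ for $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_parts}]
We check the assumption of Proposition \ref{pro_reduction} for $\G^\bullet:=\W^\bullet_{p'}(M,A')$. Given $V$, $c$ and $\beta$, let $\chi$ be a cutoff in $V$ equal to $1$ near $\supp\beta$. By (\ref{eq_constants}), $\supp(\chi c)\subset M\cup A'$. The Dirichlet condition satisfied by $\beta$ thus gives $b(c,\beta)=\pm b(\beta,\chi c)=0$.
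\end{proof}

\section{Finiteness of the cohomology and proofs of the main theorems}\label{sect_proofs}

\subsection{Finiteness}\label{sect_finite}

\begin{pro}\label{pro_finite}
If $p\in(p_0,\infty]$, then $\dim H^j_p(M,A)<\infty$ for all $j$.
\end{pro}
\begin{proof}
Let $h^j(V)$ denote the cohomology of $\F^\bullet_p(V)$. Call a compact set $Y\subset V$ {\it $j$-good in $V$} if it has an open neighborhood $O\subset V$ such that the restriction $h^j(V)\to h^j(O)$ has finite rank. We show by induction on $j$ that, for every open $V\subset\mba$, every compact $Y\subset V$ is $j$-good in $V$. The proposition is the case $Y=V=\mba$. There is nothing to prove for $j=-1$.

Each point has arbitrarily small open neighborhoods $O$ with $\dim h^j(O)<\infty$. For $j\ge1$, this follows from Proposition \ref{pro_poincare} (ii). For $j=0$, it holds because the intersection of $M$ with a ball is bounded and subanalytic, hence has finitely many components. Each point of $V$ thus has a $j$-good compact neighborhood, and it remains to show that the union of two $j$-good sets $Y_1,Y_2$ is $j$-good.

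Let $O_1,O_2$ be the corresponding neighborhoods. By induction, $Y_1\cap Y_2$ has an open neighborhood $O\subset O_1\cap O_2$ such that $h^{j-1}(O_1\cap O_2)\to h^{j-1}(O)$ has finite rank. Fix a cutoff $\chi$ in $O$ equal to $1$ near $Y_1\cap Y_2$. Then fix open neighborhoods $O_i'\subset O_i$ of the $Y_i$, so small that $\chi=1$ on $O_1'\cap O_2'$.

Among the closed forms $\alpha\in\F^j_p(V)$, those having primitives $\gamma_i\in\F^{j-1}_p(O_i)$, $i=1,2$, form a subspace of finite codimension. Choose the $\gamma_i$ linearly in $\alpha$. The form $\gamma_1-\gamma_2$ is closed on $O_1\cap O_2$. Hence, for $\alpha$ in a smaller subspace, still of finite codimension, $\gamma_1-\gamma_2=d\theta$ on $O$ with $\theta\in\F^{j-2}_p(O)$. The form $\gamma_1$ on $O_1'$ and the form $\gamma_2+d(\chi\theta)$ on $O_2'$ then glue to a primitive of $\alpha$ in $\F^{j-1}_p(O_1'\cup O_2')$. Thus $h^j(V)\to h^j(O_1'\cup O_2')$ has finite rank.
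\end{proof}

\subsection{Proof of Theorem \ref{thm_duality}}
We use Banach's closed range theorem \cite[Corollary 2.18 and Theorem 2.19]{brezis}: if $D$ is a closed densely defined operator between Banach spaces and its adjoint $D^*$ has closed range, then $\operatorname{im}D^*$ and $\ker D$ are the annihilators of each other, and so are $\operatorname{im}D$ and $\ker D^*$. Reflexivity is not required.

Assume first that $p>p_0$, so that $p'<\infty$. Let $D$ be the operator $d$ from $L^k_{p'}(M)$ to $L^{k+1}_{p'}(M)$ with domain $\W^k_{p'}(M,A')$. It is closed. By (\ref{eq_interior}), its domain contains every $\beta\in\W^k_{p'}(M)$ with $\supp\beta\subset M\cup A$. In particular it contains the test forms, and is dense.

We claim that $D^*$ is $\pm d$ with domain $\W^{m-k-1}_p(M,A)$. Theorem \ref{thm_parts} says that $D^*$ extends this operator. Conversely, let $\alpha$ be in the domain of $D^*$, so that $\pr{\alpha}{d\beta}=\pr{D^*\alpha}{\beta}$ for all $\beta$ in the domain of $D$. Test forms $\beta$ show that $D^*\alpha=\pm d\alpha$, and the identity becomes $b(\alpha,\beta)=0$. The forms $\beta$ with $\supp\beta\subset M\cup A$ then show that $\alpha\in\W^{m-k-1}_p(M,A)$.

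The range of $D^*$ is thus the image of the bounded operator between Banach spaces $d:\W^{m-k-1}_p(M,A)\to Z^{m-k}_p(M,A)$. This image has finite codimension by Proposition \ref{pro_finite}, and is therefore closed. Let $\perp$ denote annihilators for $\pr{\cdot}{\cdot}$. Applying the closed range theorem for all $k$, we obtain
\begin{equation}\label{eq_annihilators}
\begin{aligned}
E^j_p(M,A)&=Z^{m-j}_{p'}(M,A')^\perp,&\qquad E^{m-j}_{p'}(M,A')&=Z^j_p(M,A)^\perp,\\
Z^j_p(M,A)&=E^{m-j}_{p'}(M,A')^\perp,&\qquad Z^{m-j}_{p'}(M,A')&=E^j_p(M,A)^\perp.
\end{aligned}
\end{equation}
These relations are symmetric under the exchange of $(p,A,j)$ and $(p',A',m-j)$, so they also hold when $p'>p_0$.

The first line shows that $E^j_p(M,A)$ is closed, and that $\pr{\cdot}{\cdot}$ induces a pairing between $H^j_p(M,A)$ and $H^{m-j}_{p'}(M,A')$ with no kernel on either side. One of these spaces is finite dimensional by Proposition \ref{pro_finite}. Hence both are, and the pairing is perfect.\qed

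\subsection{Proof of Theorem \ref{thm_hodge}}
Let $F$ be a closed subspace of the uniformly convex space $L^j_p(M)$. Every $\omega\in L^j_p(M)$ has a unique nearest point $P_F\omega\in F$, which depends continuously on $\omega$. Differentiating the convex function $f\mapsto\|\omega-f\|_{L^p}^p$, we see that $P_F\omega$ is the only $f\in F$ with $*_p(\omega-f)\in F^\perp$.

Write $E:=E^j_p(M,A)$ and $Z:=Z^j_p(M,A)$. By (\ref{eq_annihilators}),
\begin{align*}
cE^j_p(M,A')&=\{g\in\W^j_p(M):*_pg\in Z^\perp\},\\
\mathscr{H}^j_p(M,A)&=\{h\in Z:*_ph\in E^\perp\}.
\end{align*}
Hence, for $\omega\in\W^j_p(M)$, a decomposition $\omega=e+g+h$ is of the required kind if and only if $e+h=P_Z\omega$ and $e=P_EP_Z\omega$. This gives existence and uniqueness. Finally, for $z\in Z$, the form $z-P_Ez$ is both the only $p$-harmonic element and the element of least norm in the class of $z$. It depends continuously on $z$, hence on the class.\qed

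\section{A further result: density of smooth forms}\label{sect_density}
The proofs above make no use of \cite[Theorem 5.1]{hodge}. We now show that this theorem also follows from Proposition \ref{pro_reduction}. The passage from integration by parts to density is the Hahn--Banach argument used in \cite[Section 7.1]{hodge}. Recall that $M$ is {\bf connected at $x$} if $M\cap\bou(x,\eta)$ is connected for all small $\eta>0$. We put $\dim\emptyset:=-1$.

\begin{thm}
Assume that $M$ is connected at each point of $A'$. Let $S\subset\delta M$ be subanalytic, $j>\dim S$, and $p\in(p_0,\infty)$. The restrictions to $M$ of the smooth $j$-forms on $\R^n$ that vanish near $\overline{A\cup S}$ form a dense subspace of $\W^j_p(M,A)$.
\end{thm}
\begin{proof}
Suppose first that $S=\emptyset$. Let $\D^\bullet$ be the complex of restrictions to $M$ of smooth forms on $\R^n$ vanishing near $\overline A$. It contains the test forms. It lies in $\W^\bullet_p(M,A)$, by (\ref{eq_interior}) and because a bounded subanalytic manifold has finite volume. Set
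$$\G^k:=\{\beta\in\W^k_{p'}(M):b(\omega,\beta)=0\text{ for all }\omega\in\D^{m-k-1}\}.$$
By (\ref{eq_rules}), $\G^\bullet$ is stable under $d$ and under multiplication by $\cc^\infty(\R^n)$.

Let $V$, $c$, $\beta$ be as in the assumption of Proposition \ref{pro_reduction}. The function $c$ is locally constant on $M\cap V$. By (\ref{eq_constants}) and the connectedness assumption, it extends to a locally constant function on $V$, which vanishes on $A\cap V$ and hence near $\overline A\cap V$. We can thus cover $\supp\beta$ by finitely many balls, meeting $\mba$ only within $V$, on each of which $c$ is constant, the constant being zero if the ball meets $\overline A$. Take smooth functions $\phi_i$ compactly supported in these balls, with sum $1$ near $\supp\beta$. Then $\phi_ic\in\D^0$, so $b(c,\beta)=\sum_ib(\phi_ic,\beta)=0$. Proposition \ref{pro_reduction} therefore applies to $\G^\bullet$.

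A continuous functional on $\W^j_p(M)$ has the form $\ell(\alpha)=\pr{d\alpha}{\beta}+\pr{\alpha}{\theta}$, with $\beta$ and $\theta$ in $L^{p'}$. If $\ell$ vanishes on $\D^j$, test forms give $\theta=(-1)^jd\beta$, so that $\ell=b(\cdot,\beta)$ with $\beta\in\G^{m-j-1}$. By Proposition \ref{pro_reduction}, $\ell$ vanishes on $\W^j_p(M,A)$. Hence $\D^j$ is dense in this space.

For $S\ne\emptyset$, it now suffices to approximate a form $\omega=f\,dx_{i_1}\wedge\dots\wedge dx_{i_j}$, with $f$ smooth and zero near $\overline A$. Let $\pi:=(x_{i_1},\dots,x_{i_j}):\R^n\to\R^j$. The compact set $\pi(\overline S)$ has dimension less than $j$, and so is null. Take smooth functions $\chi_k:\R^j\to[0,1]$ that vanish near $\pi(\overline S)$ and tend to $1$ at all other points. The forms $\omega_k:=(\chi_k\circ\pi)\,\omega$ vanish near $\overline{A\cup S}$, and $d\omega_k=(\chi_k\circ\pi)\,d\omega$. Where $\pi_{|M}$ is not a submersion, the restrictions of $\omega$ and $d\omega$ to $M$ are zero. Where it is a submersion, $\chi_k\circ\pi\to1$ almost everywhere. By dominated convergence, $\omega_k\to\omega$ in $\W^j_p(M)$.
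\end{proof}

\begin{thebibliography}{99}

\bibitem{bredon} G. E. Bredon, {\it Sheaf theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem{brezis} H. Brezis, {\it Functional analysis, Sobolev spaces and partial differential equations}, Springer, 2011.

\bibitem{bl} J. Br\"uning and M. Lesch, Hilbert complexes, J. Funct. Anal. 108 (1992), 88--132.

\bibitem{cheeger} J. Cheeger, On the Hodge theory of Riemannian pseudomanifolds, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 91--146.

\bibitem{gmm} V. Gol'dshtein, I. Mitrea and M. Mitrea, Hodge decompositions with mixed boundary conditions and applications to partial differential equations on Lipschitz manifolds, J. Math. Sci. 172 (2011), 347--400.

\bibitem{gt} V. Gol'dshtein and M. Troyanov, The H\"older--Poincar\'e duality for $L_{q,p}$-cohomology, Ann. Global Anal. Geom. 41 (2012), 25--45.

\bibitem{licht} M. W. Licht, Smoothed projections and mixed boundary conditions, Math. Comp. 88 (2019); arXiv:1710.06868.

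\bibitem{parusinski} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 661--696.

\bibitem{saks} S. Saks, {\it Theory of the integral}, 2nd ed., Monografie Matematyczne 7, 1937.

\bibitem{shartser} L. Shartser, On $L^p$ inequality for differential forms and $L^p$ cohomology of a semialgebraic set for $p\gg1$, arXiv:1107.0240.

\bibitem{trace} A. Valette and G. Valette, Trace operators on bounded subanalytic manifolds, Selecta Math.; arXiv:2101.10701.

\bibitem{linfty} G. Valette, $L^\infty$ cohomology is intersection cohomology, Adv. Math. 231 (2012); arXiv:0912.0713.

\bibitem{poincare} G. Valette, Poincar\'e duality for $L^p$ cohomology on subanalytic singular spaces, Math. Ann. 380 (2021); arXiv:2001.05186.

\bibitem{hodge} G. Valette, $L^p$ Hodge theory for bounded subanalytic manifolds, arXiv:2405.17215.

\bibitem{notes} G. Valette, {\it On subanalytic geometry}, arXiv:2507.23622.

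\end{thebibliography}
\end{document}
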